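\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Log}{\mathrm{\ell og}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\CH}{\mathrm{CH}}
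\newcommand{\PP}{\mathrm{PP}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Cone}{\mathrm{Cone}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Logarithmic cohomology theories via piecewise polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem that K-theory, topological Hochschild
homology, topological cyclic homology, Hodge cohomology, and motivic cohomology
are logarithmic. The main step is the acyclicity of a complex of Chow groups of
toric varieties. We lift this complex to equivariant cohomology, where classes
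are piecewise polynomial functions and one explicit substitution gives a
contraction.
\end{abstract}
\maketitle

\section{Introduction}

A cohomology theory of schemes has no preferred value on a scheme with boundary.
In \cite{ParkI}, Park assigns such values by a uniform procedure, the logarithm
functor $\Log$. The difficult point is to show that the procedure extends the
given theory instead of altering it.

\subsection{Logarithmic sheaves}

Let $S$ be a separated noetherian scheme of finite dimension, and put
$\square:=(\P^1,\infty)$. Following \cite[Definition 5.26]{ParkI}, we call a
sheaf of spectra $\cF$ on $\Sm/S$ \emph{logarithmic} if the canonical map
\[
\cF(X)\to \Log\cF(X\times\square^r)
\]
is an isomorphism for all $X\in\Sm/S$ and $r\geq 0$. The target is the
realization of a simplicial spectrum. Its $n$th term is the colimit of
$\cF(X\times Y)$ over certain toric compactifications $Y$ of $\A^{r+n}$.

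Our aim is a short proof of the main theorem of \cite{ParkI}, from which Park
derives the log cyclotomic trace and the representability of K-theory in
logarithmic motivic homotopy theory.

\begin{thmalpha}[See Theorem \ref{main}]
\label{thm.A}
For every such $S$ and every $q\geq 0$, each of
\[
\Kth,\quad \THH,\quad \TC,\quad R\Gamma_\Zar(-,\Omega^q_{-/S})
\]
is logarithmic on $\Sm/S$. So is $R\Gamma_\mot(-,\Z(q))$ when $S$ is the
spectrum of a perfect field.
\end{thmalpha}

\subsection{Earlier proofs}

The original proof uses toric weak factorization, the slice filtration, and the
HKR filtration to reduce Theorem \ref{thm.A} to a statement on Chow groups
\cite[Theorem 7.7]{ParkI}. That statement is the subject of the separate 56-page
paper \cite{ParkII}. Chen \cite{Chen} used these results to treat algebraic
cobordism.

Building on ideas of Chen, Park \cite{ParkMS} recently showed that every motivic
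spectrum in the sense of Annala--Hoyois--Iwasa \cite{AHI} is logarithmic. This
gives a second proof of Theorem \ref{thm.A}, which avoids the computation in
\cite{ParkII}. It studies the case $r=0$ through power maps and weak
factorization. It passes from $r-1$ to $r$ by a Mayer--Vietoris argument based on
the unipotence of certain torus translations. Finally, it combines torsion and
rational information by means of duality and Hoyois' Milnor--Witt relations
\cite{Hoy}. The theorem of \cite{ParkMS} is more general than Theorem
\ref{thm.A}, and we do not reprove it, since our argument needs Chern classes.

\subsection{Piecewise polynomials}

Write $L_n\CH^q$ for the colimit of the Chow groups $\CH^q(Y_\CC)$ over the above
compactifications $Y$ of $\A^{r+n}$. We prove the simplicial form of the theorem
of \cite{ParkII} directly, with integer coefficients and for all $r$ at once.

\begin{thmalpha}[See Theorem \ref{chow}]
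\label{thm.B}
The simplicial abelian group $L_\bullet\CH^q$ is acyclic for all $q>0$ and
$r\geq 0$.
\end{thmalpha}

An equivariant cohomology class on $Y$ is a piecewise polynomial function on
$\R^{r+n}$. It restricts to zero on $\A^{r+n}$ exactly when the function vanishes
on the positive orthant. Now replace each coordinate $a$ of $\R^{r+n}$ by
\[
a*s:=\max(a,\min(a+s,0)).
\]
This does nothing for $s=0$, and it moves any given point into the positive
orthant for $s\gg 0$. Therefore it contracts the complex of functions vanishing
on that orthant. Equivariant cohomology is free over the polynomial ring, so
acyclicity passes to Chow groups.

Theorem \ref{thm.A} then follows from a K\"unneth formula for toric varieties,
as in \cite[\S 7]{ParkI}. The proof needs no weak factorization, no slice or HKR
filtration, no comparison of simplicial and cubical constructions, and no
computation in the motivic sphere.

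The description of equivariant cohomology by piecewise polynomials is classical
\cite{BDP}, \cite{Bri}, \cite{Pay}. The return to Chow groups is a case of the
K\"unneth spectral sequence for simplicial modules \cite[\S II.6]{Qui}. The
closest precedent that we know for the substitution is the linear shear in
\cite[Lemma 4.2]{ParkMS}, which Park adapts from \cite{Chen}, and our Lemma
\ref{refine} is proved in the same way as that lemma. The shear comes from a
morphism of toric varieties. Our substitution does not, and this is why we work
with functions.

\subsection*{Notation and conventions}

Fans are finite and rational, and our reference for them is \cite{CLS}. An
\emph{orthant} is a closed coordinate orthant. A simplicial abelian group is
\emph{acyclic} if the differential $\sum(-1)^id_i$ has no homology in any degree,
including degree $0$. Products of schemes are taken over $\Z$.

\medskip
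\begin{tabular}{l|l}
$\Sch$ & separated noetherian schemes of finite dimension\\
$\Sm/S$ & smooth $S$-schemes in $\Sch$\\
$\pt$ & $\Spec(\Z)$\\
$Y_\Sigma$ & toric scheme over $\Z$ of a fan $\Sigma$\\
$\cT$ & full subcategory of $\Sch$ on the $Y_\Sigma$ with $\Sigma$ smooth and complete\\
$\CH^q(Y)$ & Chow group of $Y_\CC$, for $Y\in\cT$\\
$H^*$, $H_T^*$ & ordinary and equivariant singular cohomology with coefficients in $\Z$
\end{tabular}

\section{Logarithm functor: Description by fans}

This section spells out the spectrum $\Log\cF(X\times\square^r)$. Formula
\eqref{formula}, which comes with the construction of $\Log$, is all that we take
from \cite{ParkI}.

Fix $r\geq 0$ for the rest of the paper. Let $N_n:=\R^r\times\R^n$, with lattice
$\Z^{r+n}$, basis $e_1,\ldots,e_{r+n}$, and coordinates
$(y_1,\ldots,y_r,x_1,\ldots,x_n)$. Put
\[
N_n^-:=\R_{\leq 0}^r\times\R^n,
\qquad
C_n:=0\times\R_{\geq 0}^n.
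\]

\begin{df}
\label{standard}
A smooth complete fan $\Sigma$ in $N_n$ is \emph{standard} if
\begin{enumerate}
\item[(i)] each of its cones lies in an orthant,
\item[(ii)] for $1\leq i\leq r$, the only ray on which $y_i>0$ is $\Cone(e_i)$,
\item[(iii)] $C_n\in\Sigma$.
\end{enumerate}
We write $\Sigma^-$ for the subfan with support $N_n^-$.
\end{df}

By (ii) and (iii), the only rays of $\Sigma$ in the positive orthant are the
coordinate rays. Hence this orthant is a cone of $\Sigma$, and $Y_\Sigma$
contains $\A^{r+n}$ as a dense open subscheme.

\begin{const}
For a fan $\Gamma$ with support $N_n^-$, let $\widehat{\Gamma}$ consist of the
cones
\[
\tau+\Cone(e_i:i\in I),
\]
where $\tau\in\Gamma$, $I\subset\{1,\ldots,r\}$, and $y_i$ vanishes on $\tau$ for
$i\in I$. Each vector of $N_n$ is uniquely of the form $v+\sum_{i\in I}a_ie_i$
with $v\in N_n^-$, $a_i>0$, and $y_i(v)=0$ for $i\in I$. Thus $\widehat{\Gamma}$
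is a complete fan. The construction preserves smoothness and refinements.

If $\Sigma$ is standard, then $\Sigma=\widehat{\Sigma^-}$. Indeed, if a cone
contains $e_i$ with $i\leq r$, then $y_i$ vanishes on its other rays by (i) and
(ii). So $\Sigma\subset\widehat{\Sigma^-}$, and both fans are complete.
\end{const}

\begin{lem}
\label{refine}
Let $\Gamma$ be a fan with support $N_m^-$ whose cones lie in orthants and such
that $C_m\in\Gamma$. Let $g\colon N_m\to N_n$ be a map with the following
properties.
\begin{enumerate}
\item[\textup{(a)}] On each cone of $\Gamma$, $g$ is given by an integer matrix.
\item[\textup{(b)}] $g(N_m^-)\subset N_n^-$ and $g(C_m)\subset C_n$.
\item[\textup{(c)}] If $y_i(v)=0$, then $y_i(g(v))=0$ and $g(v+ae_i)=g(v)+ae_i$
for $a\geq 0$.
\end{enumerate}
Then for every standard fan $\Sigma$ in $N_n$, there is a standard fan $\Sigma'$
refining $\widehat{\Gamma}$ such that $g$ maps each cone of $\Sigma'$ into a cone
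of $\Sigma$ by an integer matrix.
\end{lem}
\begin{proof}
By (a) and (b), the cones $\gamma\cap g^{-1}(\tau)$ with $\gamma\in\Gamma$ and
$\tau\in\Sigma^-$ form a refinement of $\Gamma$ having $C_m$ as a cone. Every fan
has a smooth refinement that retains all of its smooth cones
\cite[Theorem 11.1.9]{CLS}. Let $\Gamma'$ be such a refinement of the fan just
formed. Then $\Sigma':=\widehat{\Gamma'}$ is standard.

Consider a cone $\tau'+\Cone(e_i:i\in I)$ of $\Sigma'$, and choose
$\tau\in\Sigma^-$ containing $g(\tau')$. By (c), we may replace $\tau$ by its
face defined by $y_i=0$ for $i\in I$. By (a) and (c), $g$ maps the given cone
into $\tau+\Cone(e_i:i\in I)\in\Sigma$ by an integer matrix.
\end{proof}

\begin{const}
\label{simplicial}
The schemes $\A^r\times\A^n$ form a cosimplicial scheme on which all operators
act through the second factor. The codegeneracies omit a coordinate, and the
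cofaces are
\[
\delta^i(t_1,\ldots,t_{n-1})=
\begin{cases}
(1,t_1,\ldots,t_{n-1}) & \text{if } i=0,\\
(t_1,\ldots,t_i,t_i,\ldots,t_{n-1}) & \text{if } 0<i<n,\\
(t_1,\ldots,t_{n-1},0) & \text{if } i=n.
\end{cases}
\]
Given a standard fan $\Sigma$ for the target, each of these maps extends to a
morphism $Y_{\Sigma'}\to Y_\Sigma$ for some standard $\Sigma'$. For $\delta^n$,
take the fan of the divisor of $Y_\Sigma$ attached to $e_{r+n}$. The other maps
are toric, and Lemma \ref{refine} applies to their linear maps. The extensions
are unique by density. The same lemma with $g=\id$ shows that any two standard
fans in $N_n$ have a common standard refinement.

Thus a presheaf $\cG$ of abelian groups or spectra on $\cT$ gives a simplicial
object $L_\bullet\cG$ whose terms are the filtered colimits
\[
L_n\cG:=\colim_{\Sigma\text{ standard in }N_n}\cG(Y_\Sigma).
\]
For a Zariski sheaf $\cF$ on $\Sm/S$ and $X\in\Sm/S$, the logarithm functor is
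given by
\begin{equation}
\label{formula}
\Log\cF(X\times\square^r)=\lvert L_\bullet\cF(X\times-)\rvert,
\end{equation}
see \cite[Definition 5.21, (5.10), Example 4.5]{ParkI}. The canonical map from
$\cF(X)$ is induced by the projections $X\times Y_\Sigma\to X$.
\end{const}

\section{Logarithm of Chow groups}

We now prove Theorem \ref{thm.B}. We begin with the facts about toric varieties
that we need.

\begin{thm}
\label{toric}
Let $\Sigma$ be a smooth complete fan in $\R^d$, $Y:=Y_\Sigma$, and
$T:=(\CC^*)^d$. Identify $H^*(BT)$ with the ring $R$ of polynomials on $\R^d$
with integer coefficients.
\begin{enumerate}
\item[\textup{(1)}] The cycle map $\CH^*(Y)\to H^*(Y(\CC))$ is an isomorphism of
free abelian groups. The map $\Sym\Pic(Y_\CC)\to\CH^*(Y)$ is surjective. Its
kernel is generated by the products $[D_1]\cdots[D_m]$ of invariant prime
divisors with empty intersection.
\item[\textup{(2)}] For $f\in H_T^*(Y(\CC))$ and a maximal cone $\sigma$, let
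$f_\sigma\in H_T^*(U_\sigma)=R$ be the restriction of $f$ to the chart
$U_\sigma\simeq\CC^d$. The $f_\sigma$ glue to a function on $\R^d$. This
identifies $H_T^*(Y(\CC))$ with the ring $\PP(\Sigma)$ of functions that agree on
each maximal cone with an element of $R$.
\item[\textup{(3)}] $\PP(\Sigma)$ is a free $R$-module, and forgetting the action
gives an isomorphism $\PP(\Sigma)\otimes_R\Z\simeq\CH^*(Y)$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), see \cite[Theorem 10.8]{Dan}. For (2), see \cite{BDP} and
\cite[\S 1]{Pay}. Part (3) follows from (1) and (2) by the Leray--Hirsch theorem.
\end{proof}

\begin{const}
Put $T_n:=(\CC^*)^{r+n}$. Replacing $0$ by $1$ in the formula for $\delta^n$
makes $T_\bullet$ a cosimplicial torus, and the morphisms
$Y_{\Sigma'}\to Y_\Sigma$ of Construction \ref{simplicial} are equivariant for
it. We obtain simplicial rings
\[
R_n:=H^*(BT_n),
\qquad
P_n:=\colim_{\Sigma\text{ standard in }N_n}H_{T_n}^*(Y_\Sigma(\CC)).
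\]
Restriction to $\CC^{r+n}$ is a retraction of the structure map
$R_\bullet\to P_\bullet$. Let $J_\bullet$ be its kernel, so that
$P_\bullet=R_\bullet\oplus J_\bullet$ as simplicial $R_\bullet$-modules. By
Theorem \ref{toric}(3), $J_n$ is flat over $R_n$, and
\begin{equation}
\label{quotient}
J_\bullet\otimes_{R_\bullet}\Z\simeq\bigoplus_{q>0}L_\bullet\CH^q.
\end{equation}
\end{const}

\begin{lem}
\label{faces}
The ring $P_n$ is the union of the rings of functions $\PP(\Sigma)$, and $J_n$
consists of the functions that vanish on the positive orthant. For $f\in P_n$ and
a lattice point $v=(y,x_1,\ldots,x_{n-1})$, we have
\begin{align*}
(d_0f)(v)&=f(y,0,x_1,\ldots,x_{n-1}),\\
(d_if)(v)&=f(y,x_1,\ldots,x_i,x_i,\ldots,x_{n-1})\quad\text{for }0<i<n,
\end{align*}
and $(d_nf)(v)$ is the constant term of the polynomial in $s$ that equals
$f(v,s)$ for $s\gg 0$.
\end{lem}
\begin{proof}
Let $g\colon Y_{\Sigma'}\to Y_\Sigma$ be equivariant for a homomorphism of tori
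$\varphi$, and let $f\in\PP(\Sigma)$. View a lattice point $v$ as a cocharacter,
and put $p:=\lim_{t\to 0}v(t)\in Y_{\Sigma'}(\CC)$. This point is fixed by $v$
and lies in the chart of any maximal cone containing $v$. Restricting $g^*f$ to
$H^*_{\CC^*}(p)$ gives
\[
(g^*f)(v)=f_\sigma(\varphi(v))
\quad\text{for every maximal cone $\sigma$ with $g(p)\in U_\sigma$}.
\]
If $g$ is toric, then any $\sigma$ containing $\varphi(v)$ qualifies, so
$g^*f=f\circ\varphi$. This handles refinements and the $d_i$ with $i<n$. The
description of $J_n$ holds because $\CC^{r+n}$ is the chart of the positive
orthant.

For $d_n$, we have $\varphi(v)=(v,0)$ and $g(p)=\lim_{t\to 0}(v(t),0)$. Choose a
maximal cone $\sigma$ containing $(v,s)$ for all $s\gg 0$. A character that is
nonnegative on $\sigma$ is either positive on $e_{r+n}$, or zero on $e_{r+n}$ and
nonnegative on $(v,0)$. Its value at the point $(v(t),0)$ is accordingly $0$ or a
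nonnegative power of $t$. Hence $g(p)\in U_\sigma$, and
$(d_nf)(v)=f_\sigma(v,0)$ as claimed.
\end{proof}

\begin{const}
For real numbers $a$ and $s$, put
\begin{equation}
\label{star}
a*s:=\max(a,\min(a+s,0))=
\begin{cases}
a & \text{if } a\geq 0\text{ or }s\leq 0,\\
a+s & \text{if } 0\leq s\leq -a,\\
0 & \text{if } 0\leq -a\leq s.
\end{cases}
\end{equation}
For $v\in N_n$, define $v*s$ by applying this rule to all $r+n$ coordinates. For
a function $f$ on $N_n$, define a function $\theta f$ on $N_{n+1}=N_n\times\R$ by
\[
(\theta f)(v,s):=f(v*s).
\]
\end{const}

\begin{lem}
\label{theta}
We have $\theta(J_n)\subset J_{n+1}$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the fan cut out on $N_{n+1}^-$ by the hyperplanes $s=0$, $v_i=0$,
and $v_i+s=0$ for $1\leq i\leq r+n$. None of them meets the interior of the
positive orthant, so its face $C_{n+1}$ belongs to $\Gamma$. By \eqref{star}, the
map $g(v,s):=v*s$ satisfies (a), (b), and (c) of Lemma \ref{refine}. Hence
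$\theta(P_n)\subset P_{n+1}$. Moreover, $g$ maps the positive orthant into the
positive orthant.
\end{proof}

\begin{prop}
\label{contract}
The chain complex of $J_\bullet$ is contractible.
\end{prop}
\begin{proof}
We apply the usual prism operator to $\theta$. For $f\in J_n$ and
$0\leq j\leq n$, put
\[
(h_jf)(y,x_1,\ldots,x_{n+1})
:=f\bigl((y,x_1,\ldots,x_j,x_{j+2},\ldots,x_{n+1})*x_{j+1}\bigr).
\]
Permutations of the $x$-coordinates preserve the set of standard fans, so
$h_jf\in J_{n+1}$ by Lemma \ref{theta}. Elements of $J_n$ are determined by their
values at lattice points, and Lemma \ref{faces} gives
\begin{align*}
d_0h_0&=\id, & d_{n+1}h_n&=0,\\
d_ih_j&=h_{j-1}d_i\quad(i<j), & d_ih_j&=h_jd_{i-1}\quad(i>j+1),\\
d_jh_j&=d_jh_{j-1}\quad(1\leq j\leq n).
\end{align*}
Indeed, the identities for $d_1,\ldots,d_n$ hold because these faces identify two
adjacent variables and $*$ acts on every coordinate by the same rule. Those for
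$d_0$ follow from $a*0=a$ and $0*s=0$. The identity $d_{n+1}h_j=h_jd_n$ for $j<n$
follows from $a*s=a$ for $a\geq 0$. Finally, $v*s$ lies in the positive orthant
for $s\gg 0$, so $f(v*s)=0$ for $s\gg 0$ and $d_{n+1}h_nf=0$.

It follows that $h:=\sum_j(-1)^jh_j$ and $d:=\sum_i(-1)^id_i$ satisfy
$dh+hd=\id$.
\end{proof}

\begin{thm}
\label{chow}
For every $q>0$, the simplicial abelian group $L_\bullet\CH^q$ is acyclic.
\end{thm}
\begin{proof}
Consider the bar construction $B_{p,n}:=J_n\otimes R_n^{\otimes p}$ of the
$R_n$-modules $J_n$ and $\Z$, which is a bisimplicial abelian group. For fixed
$p$, the Eilenberg--Zilber theorem and Proposition \ref{contract} show that
$B_{p,\bullet}$ is acyclic. Hence the total complex is acyclic. For fixed $n$, the
homology of $B_{\bullet,n}$ is $\Tor_*^{R_n}(J_n,\Z)$, which is concentrated in
degree $0$ because $J_n$ is flat. So the total complex is quasi-isomorphic to the
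complex of $J_\bullet\otimes_{R_\bullet}\Z$. Now use \eqref{quotient}.
\end{proof}

\begin{rmk}
Geometrically, $\theta$ sends the divisor $\infty$ of $\P^1$ to the strict
transform of $\infty\times\P^1$ in the blow-up of $\P^1\times\P^1$ at
$(\infty,0)$. As in the deformation to the normal cone, this misses the strict
transform of $\P^1\times 0$. The operator $\theta$ does not preserve linear
functions, which is the reason for using the bar construction.
\end{rmk}

\begin{rmk}
Although we do not need it, the cubical statement \cite[Theorem 7.7]{ParkI} has
the same proof. There the face $\delta_{i,1}^*$ sets $x_i=0$, and
$\delta_{i,0}^*$ takes the constant term for $x_i\gg 0$. Let
$\vartheta\colon B_{p,n}\to B_{p,n+1}$ be given by $\theta$ and the inclusion
$R_n\subset R_{n+1}$. It commutes with the faces of index $i\leq n$, and
$\delta_{n+1,1}^*\vartheta=\id$ and $\delta_{n+1,0}^*\vartheta=0$. So up to sign
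it contracts the complex $\bigcap_i\ker\delta_{i,0}^*$ with differential
$\sum_i(-1)^i\delta_{i,1}^*$. Forming this complex is an exact functor of cubical
abelian groups, and we conclude as in Theorem \ref{chow}.
\end{rmk}

\section{Logarithm of oriented theories}

It remains to pass from Chow groups to the five theories of Theorem
\ref{thm.A}. We do this on homotopy groups, with a K\"unneth formula.

Throughout this section, $A$ is one of the two presheaves of rings $\CH^*$ and
$\Kth_0$ on $\cT$. A \emph{toric blow-up} is the blow-up $Y'\to Y$ of some
$Y\in\cT$ along an orbit closure $Z$ of codimension $2$. The center $Z$ and the
exceptional divisor $E$ belong to $\cT$. The sequence of pullbacks
\begin{equation}
\label{split}
0\to A(Y)\to A(Y')\oplus A(Z)\to A(E)\to 0
\end{equation}
is split exact by the projective bundle and blow-up formulas, see
\cite[Theorem 3.3, Proposition 6.7]{Ful} for $\CH^*$ and \cite[Theorem 7.3]{TT},
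\cite[Th\'eor\`eme 2.1]{Tho} for $\Kth_0$.

\begin{df}
\label{oriented}
Let $\cG$ be a presheaf of spectra on $\cT$ such that each $\pi_i\cG$ is a
presheaf of $A$-modules. We have natural maps
\[
\mu_Y\colon A(Y)\otimes\pi_i\cG(\pt)\to\pi_i\cG(Y).
\]
We say that $\cG$ is \emph{$A$-oriented} if
\begin{enumerate}
\item[(i)] $\mu_Y$ is bijective for $Y=(\P^1)^d$, for all $d$ and $i$,
\item[(ii)] $\cG(Y)\to\cG(Y')\times_{\cG(E)}\cG(Z)$ is an isomorphism for every
toric blow-up.
\end{enumerate}
\end{df}

The next result collects standard properties of the five theories.

\begin{prop}
\label{examples}
Let $S\in\Sch$ and $X\in\Sm/S$.
\begin{enumerate}
\item[\textup{(1)}] If $\cF$ is $\Kth$, $\THH$, or $\TC$, then $\cF(X\times-)$ is
$\Kth_0$-oriented.
\item[\textup{(2)}] Let $\cF$ be
$\bigoplus_{q\geq 0}R\Gamma_\Zar(-,\Omega_{-/S}^q)[q]$ or, when $S$ is the
spectrum of a perfect field, $\bigoplus_{q\geq 0}R\Gamma_\mot(-,\Z(q))[2q]$. Then
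$\cF(X\times-)$ is $\CH^*$-oriented.
\end{enumerate}
\end{prop}
\begin{proof}
For a toric blow-up, $X\times Y'$ is the blow-up of $X\times Y$ along the
regularly immersed subscheme $X\times Z$.

(1) By additivity, tensoring with perfect complexes on $Y$ defines a natural
action of $\Kth_0(Y)$. Conditions (i) and (ii) are the projective bundle and
blow-up formulas. See \cite[Theorem 7.3]{TT} and \cite[Th\'eor\`eme 2.1]{Tho} for
$\Kth$, and \cite[Theorems 1.4, 1.5]{BM} for $\THH$ and $\TC$.

(2) Both $\Pic(Y)$ and $\Pic(Y_\CC)$ are the group of invariant divisors modulo
divisors of characters. So the first Chern class gives a natural ring map
$\Sym\Pic(Y_\CC)\to\pi_0\cF(X\times Y)$. The class of an invariant prime divisor
$D$ lifts to cohomology with supports in $X\times D$. Hence the product of the
classes of divisors with empty intersection is zero. By Theorem \ref{toric}(1),
the map factors through $\CH^*(Y)$, and this gives the module structures.

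For motivic cohomology, (i) and (ii) follow from
\cite[Propositions 3.5.1, 3.5.2]{Voe} and the cancellation theorem
\cite{VoeCan}.

For Hodge cohomology, (i) follows from the K\"unneth formula and the cohomology
of $\P^1$. For (ii), Zariski descent on $Y$ and the K\"unneth formula reduce us
to $X=S=\pt$ and the blow-up $B$ of the origin in $\A^2$. Push forms forward
along $B\to\P^1$, and grade them by their weight $w$ under scaling. In terms of a
local fiber coordinate $t$, a form of weight $w$ on $B-E=\A^2-0$ is
$t^w(\alpha+\beta\wedge dt/t)$, where $\alpha$ and $\beta$ come from the base.
So $\Omega_B^q$ has no negative weights, and its weight $0$ part is $\Omega_E^q$.
For $w>0$, its weight $w$ part is that of $\A^2-0$, namely
$\bigwedge^q\Z^2\otimes\cO(w-q)$. This sheaf has no $H^1$, since it is zero for
$q>2$, and its sections are the $q$-forms of weight $w$ on $\A^2$. Thus in weight
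$0$ the restrictions to $Z$ and $E$ are isomorphisms. In positive weights the
pullback to $B$ is an isomorphism, while $Z$ and $E$ contribute nothing. This
proves (ii).
\end{proof}

The following is a variant of \cite[Lemma 7.1]{ParkI}. In place of weak
factorization we use an elementary theorem of De Concini and Procesi, much as in
\cite[\S 2]{ParkI}. It says that, given two smooth complete fans in the same
lattice, finitely many star subdivisions at $2$-dimensional cones turn the first
into a refinement of the second, see \cite[Theorem 2.4]{DCP} or
\cite[pp.\ 39--40]{Oda}. These star subdivisions are the toric blow-ups.

\begin{lem}
\label{kunneth}
If $\cG$ is $A$-oriented, then $\mu_Y$ is bijective for all $Y\in\cT$ and all $i$.
\end{lem}
\begin{proof}
We use induction on the relative dimension $d$ of $Y$, the case $d=0$ being
trivial. Let $Y'\to Y$ be a toric blow-up. The maps $\mu_Z$ and $\mu_E$ are
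bijective by induction. By \eqref{split}, the map
$\pi_i\cG(Y')\oplus\pi_i\cG(Z)\to\pi_i\cG(E)$ is then surjective for all $i$.
Hence condition (ii) gives short exact sequences
\[
0\to\pi_i\cG(Y)\to\pi_i\cG(Y')\oplus\pi_i\cG(Z)\to\pi_i\cG(E)\to 0.
\]
Compare them with \eqref{split} tensored with $\pi_i\cG(\pt)$. If $Q$ denotes the
kernel or the cokernel presheaf of $\mu$, the snake lemma shows that
$Q(Y)\to Q(Y')$ is bijective.

By De Concini--Procesi, there are morphisms $Y_2\to Y_1\to Y$ such that $Y_1$ is
an iterated toric blow-up of $(\P^1)^d$ and $Y_2\to Y$ is a composite of toric
blow-ups. Then $Q(Y_1)=0$ by condition (i), and the bijection $Q(Y)\to Q(Y_2)$
factors through $Q(Y_1)$. So $Q(Y)=0$.
\end{proof}

\begin{lem}
\label{reduced}
Put $\widetilde{A}(Y):=A(Y)/A(\pt)$. Then $L_\bullet\widetilde{A}$ is acyclic and
degreewise torsion free.
\end{lem}
\begin{proof}
For $A=\CH^*$, use Theorems \ref{toric}(1) and \ref{chow}. Let $A=\Kth_0$. Lemma
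\ref{kunneth} for $\Kth(\Spec(\CC)\times-)$ gives
$\Kth_0(Y)\simeq\Kth_0(Y_\CC)$. Let $F^q$ be the filtration of this group by
codimension of support. By \cite[Examples 15.1.5, 15.2.16]{Ful}, the rule
$[V]\mapsto[\cO_V]$ defines a surjection $\CH^q(Y)\to F^q/F^{q+1}$. Moreover, the
component $\ch_q$ of the Chern character kills $F^{q+1}$, and the composite
\[
\CH^q(Y)\to F^q/F^{q+1}\xrightarrow{\ch_q}\CH^q(Y)\otimes\Q
\]
is the canonical map. It is injective since $\CH^q(Y)$ is torsion free. Therefore
$F^q$ is the common kernel of the $\ch_j$ with $j<q$, and $\ch_q$ identifies
$F^q/F^{q+1}$ with $\CH^q(Y)$. Both descriptions are natural in $Y$, and
$\widetilde{A}\simeq F^1$. So $L_\bullet\widetilde{A}$ has a filtration, finite
in each simplicial degree, with graded pieces $L_\bullet\CH^q$ for $q>0$. The
claim follows from the first case.
\end{proof}

\begin{thm}
\label{general}
If $\cG$ is $A$-oriented, then $\cG(\pt)\to\lvert L_\bullet\cG\rvert$ is an
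isomorphism.
\end{thm}
\begin{proof}
Let $\widetilde{\cG}(Y)$ be the cofiber of $\cG(\pt)\to\cG(Y)$. We have to show
that $\lvert L_\bullet\widetilde{\cG}\rvert\simeq 0$. Lemma \ref{kunneth} gives
\[
\pi_iL_\bullet\widetilde{\cG}\simeq L_\bullet\widetilde{A}\otimes\pi_i\cG(\pt),
\]
which is acyclic by Lemma \ref{reduced} and the universal coefficient theorem.
Hence the spectral sequence of the skeleton filtration
\[
E^2_{p,i}=H_p(\pi_iL_\bullet\widetilde{\cG})
\Rightarrow\pi_{p+i}\lvert L_\bullet\widetilde{\cG}\rvert
\]
has zero $E^2$-page. It converges strongly \cite[Theorem X.2.9]{EKMM}. No
connectivity assumption is needed for this, because the filtration starts at
$p=0$ and is exhaustive.
\end{proof}

\begin{thm}
\label{main}
Let $S\in\Sch$ and $q\geq 0$. Then $\Kth$, $\THH$, $\TC$, and
$R\Gamma_\Zar(-,\Omega^q_{-/S})$ are logarithmic on $\Sm/S$. If $S$ is the
spectrum of a perfect field, then so is $R\Gamma_\mot(-,\Z(q))$.
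\end{thm}
\begin{proof}
Let $X\in\Sm/S$. For each $\cF$ in Proposition \ref{examples}, the map
$\cF(X)\to\lvert L_\bullet\cF(X\times-)\rvert$ is an isomorphism by Theorem
\ref{general}. This property passes to shifts and direct summands of $\cF$. Since
$r$ was arbitrary, \eqref{formula} completes the proof.
\end{proof}

\end{document}
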